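\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{assumption}[theo]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rn}{{\mathbb R}^{n-1}}
\newcommand{\hR}{{\mathbb R}^n_+}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calP}{{\mathcal P}}

\begin{document}

\title[Singular Stokes flows near the boundary]{A short proof of pointwise estimates for singular Stokes flows near the boundary of the half space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang and Kang constructed Stokes flows in the half space whose velocity is unbounded near a part of the boundary where the data vanish. Their main theorem gives pointwise estimates for the tangential velocity, its normal derivative and the pressure. We obtain such estimates by a short, self-contained argument. By Taylor's formula, the tangential velocity is a harmonic function times a one-dimensional shear flow, up to an error bounded by the half-order time integral of the data. Several of the original estimates turn out to be false outside the parabolic boundary layer, and one pressure estimate has the wrong sign. We prove this, and we prove corrected estimates on the whole original region under weaker hypotheses.
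\end{abstract}

\maketitle

\section{Introduction}

This note concerns the behavior of a viscous incompressible flow next to a flat wall. Let $B^+$ be a half ball in $\hR$, $n\ge2$, centered on $\{x_n=0\}$, and suppose that
\begin{equation}\label{local}
u_t-\Delta u+\nabla\pi=0,\quad \operatorname{div}u=0\quad\text{in }B^+\times(0,T),\qquad u=0\quad\text{on }\{x_n=0\}.
\end{equation}
Nothing is prescribed on the curved part of $\partial B^+$. The pressure can therefore bring irregular time dependence in from outside, and the no-slip condition converts it into irregular dependence on $x_n$.

Kang \cite{Kang} exhibited this effect with a bounded solution of \eqref{local} whose normal derivative is unbounded. His flow is driven by a flux through a distant piece of the boundary. Seregin and \v{S}ver\'ak \cite{SS} found a simpler example of infinite energy, a shear flow governed by the one-dimensional heat equation. Kang's construction was sharpened and carried over to the Navier--Stokes equations in \cite{KLLT,CK23}.

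In \cite{CK}, Chang and Kang used rougher fluxes to make the velocity itself unbounded. Their main result, \cite[Theorem 2.6]{CK}, is a list of pointwise estimates. Its proof combines Solonnikov's bounds for the Poisson kernel, expansions of convolutions of the Gaussian and Newtonian kernels, and a case analysis of a family of time integrals. Chang, Kang and Min \cite{CKM} have since studied flow reversal far from the source, again by kernel estimates. They interpret the two main parts of the solution as a potential flow and a boundary correction, and they point out the role of the integral called $m$ below. For more regular data, the wall shear stress is related to a half-order time derivative in \cite{CK26,KM}.

Our aim is to reach the estimates of \cite{CK} without kernel bounds in the tangential variables. We let the tangential operators act on the smooth spatial profile of the flux before estimating anything. The resulting functions have bounded derivatives, and Taylor's formula reduces the flow to a shear flow of Seregin--\v{S}ver\'ak type (Lemma \ref{reduction}). Two integrals in one variable (Lemma \ref{integrals}) then give all the estimates. Splitting a flow into an outer part and a one-dimensional layer is the classical idea of Prandtl; see \cite{SC} for its use in the half space. The solution formula is classical as well, and the integration by parts in time in Section \ref{proof} is taken from \cite{CK}.

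We stress that \cite[Theorem 2.6]{CK} cannot be proved exactly as stated, because some of its assertions are false. (All references are to the arXiv version of that paper.) Theorem \ref{main} treats the same quantities on the same region, for a larger class of data. Corollary \ref{recover} deduces the original assertions in the cases listed there, and Proposition \ref{fail} gives the counterexamples that make the changes necessary. We do not revisit the perturbation argument by which \cite{CK} passes to the Navier--Stokes equations.

\section{Main results}

We write $D_j=\partial/\partial x_j$, and $\Delta'$ is the Laplacian in $x'\in\Rn$. The letter $\Theta$ denotes a quantity lying between two positive constants, not necessarily the same at each occurrence. The relation $f\approx g$ means $f=\Theta g$, so it includes equality of signs. Unless otherwise indicated, constants depend only on $n$ and the boundary data.

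Consider the problem
\begin{equation}\label{stokes}
\begin{gathered}
w_t-\Delta w+\nabla p=0,\qquad \operatorname{div}w=0\qquad\text{in }\hR\times(0,\infty),\\
w|_{t=0}=0,\qquad w|_{x_n=0}=(0,\dots,0,g),\qquad g(x',t)=\psi(x')h(t).
\end{gathered}
\end{equation}
Here $\psi\in C_c^\infty((-2,-1)^{n-1})$ is nonnegative and not identically zero, $h(t)=\phi(1-t)$ for $t<1$, and $h(t)=0$ for $t>1$.

\begin{assumption}\label{ass}
The function $\phi\ge0$ belongs to $L^1(0,1)\cap C^1((0,1])$ and vanishes on $[1,\infty)$. For some $s_0\in(0,\frac12)$ and all $0<s\le s_0$,
\begin{equation}\label{hyp}
I(s):=\int_0^s\phi(\sigma)\,d\sigma\approx s\phi(s),\qquad
F(s):=\int_s^1\sigma^{-1/2}\phi'(\sigma)\,d\sigma\approx s^{1/2}\phi'(s)\ne0 .
\end{equation}
\end{assumption}

These are two of the conditions in \cite[Assumption 2.1]{CK}, which we read as conditions for small $s$.\footnote{There the second condition is imposed for every weight $\sigma^{-\alpha}$, $0<\alpha\neq1$, so ``$\ne0$'' excludes only $\phi\equiv0$. Indeed, if $F$ has a zero in $(0,s_0]$, then $F$ and $\phi'$ vanish on that interval by Gronwall's inequality. All the moments $\int\sigma^{-\alpha}\phi'$ then vanish.} The model profiles are those equal to $|\ln s|$, $|\ln s|^{-1}$ or $s^{-a}$ on $(0,\frac12]$, where $0<a<1$. The value $a=\frac12$, excluded in \cite{CK}, is allowed.

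Let $\Gamma$ be the heat kernel and $N$ the Newtonian kernel of ${\mathbb R}^n$, with $\Delta N=\delta_0$. As in \cite{CK}, $w$ is the solution given by the Poisson kernel of the Stokes system \cite{Sol}. For $i<n$ this means
\begin{equation}\label{poisson}
\begin{split}
w_i(x,t)&=2\int_{\Rn}D_iN(x'-z',x_n)g(z',t)\,dz'\\
&\quad+4\int_0^t\!\!\int_{\Rn}L_{in}(x'-z',x_n,t-s)g(z',s)\,dz'ds,\\
L_{in}(x,t)&=D_n\int_0^{x_n}\!\!\int_{\Rn}D_n\Gamma(z,t)\,D_iN(x-z)\,dz'dz_n .
\end{split}
\end{equation}
The pressure is determined up to a function of $t$. We take the one in \eqref{p-formula}, which decays at spatial infinity if $n\geq3$. If $n=2$ we normalize it by choosing $N=\frac1{2\pi}\ln(|x|/3)$.

Put $\Omega=\{|x'|<\frac12,\ 0<x_n<\frac12\}$, $r=|t-1|$ and $\rho=\max(r,x_n^2)$. The error terms involve
\[
m=m(r)=\int_0^1\frac{\phi(s)}{\sqrt{r+s}}\,ds,\qquad
\mu(r)=\frac1r\int_0^r|\phi(s)-\phi(r)|\,ds .
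\]
We have $m\approx1$ for the two logarithms and for $a<\frac12$. For $a=\frac12$ we have $m\approx|\ln r|$, and for $a>\frac12$ we have $m\approx r^{1/2-a}$. All the model profiles satisfy $\mu(r)=r^{-1}\int_0^rs|\phi'(s)|\,ds\lesssim r|\phi'(r)|$.

\begin{theo}\label{main}
Let $\phi$ satisfy Assumption \ref{ass}. There is $t_1>0$ such that the following estimates hold for $x\in\Omega$, $0<r<t_1$ and $1\le i\le n-1$. First,
\begin{equation}\label{w-upper}
|w_i|\lesssim1+\phi(r).
\end{equation}
If $t<1$, then
\begin{align}
w_i&=\Theta\,\big(\phi(r)-\phi(2x_n^2)\big)+O(x_nm)\qquad\text{for }x_n^2\ge r,\label{w-before}\\
D_nw_i&=-\Theta\,\rho^{1/2}\phi'(\rho)-\Theta\,x_n\phi(r)+O(m),\label{Dw-before}\\
p&\approx-\phi'(r).\label{p-before}
\end{align}
If $t>1$, then
\begin{align}
w_i&=-\Theta\,x_n\rho^{-1/2}\phi(\rho)+O(x_nm),\label{w-after}\\
|D_nw_i|&\lesssim\rho^{-1/2}\phi(\rho)+m,\label{Dw-upper}\\
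D_nw_i&\approx-r^{-1/2}\phi(r)\qquad\text{for }x_n^2\le r,\label{Dw-in}\\
D_nw_i&=-\Theta\,x_n\phi'(x_n^2)-\Theta\,r^{-1/2}e^{-x_n^2/(4r)}\phi(r)\notag\\
&\qquad+O\big(r^{-1/2}e^{-x_n^2/(16r)}\mu(r)+m\big)\qquad\text{for }x_n^2\ge r,\label{Dw-out}\\
p&\approx-\big(1+x_nr^{-1/2}\phi(r)\big).\label{p-after}
\end{align}
\end{theo}

To compare this with \cite{CK}, let $0<\epsilon_0\le1<\epsilon_1$ and define the following subsets of $\{x\in\Omega,\ 0<r<t_1\}$:
\begin{gather*}
\calD_+=\{x_n\le\sqrt r\},\qquad \calD_-=\{x_n>\sqrt r\},\qquad \calD_0=\{\tfrac12\sqrt r<x_n<\sqrt r\},\\
\tilde\calD_+=\{x_n\le\epsilon_0\sqrt r\},\qquad \tilde\calD_-=\{x_n\ge\epsilon_1\sqrt r\}.
\end{gather*}
In our notation, \cite[Theorem 2.6]{CK} asserts the following for suitable $t_1,\epsilon_0,\epsilon_1$.
\begin{itemize}
\item[(C1)] $|w_i|\lesssim1$ if $\phi=|\ln s|^{-1}$, and $|w_i|\lesssim\phi(r)$ otherwise.
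\item[(C2)] For $t<1$ and $\phi\ne|\ln s|^{-1}$: $w_i\gtrsim\phi(r)$ in $\tilde\calD_-$.
\item[(C3)] For $t>1$ and $\phi\ne|\ln s|^{-1}$: $-w_i\gtrsim\phi(r)$ in $\calD_0\cup\tilde\calD_-$.
\item[(C4)] For $t<1$: $|D_nw_i|\lesssim\rho^{1/2}|\phi'(\rho)|$, and $D_nw_i\approx-\rho^{1/2}\phi'(\rho)$ in $\tilde\calD_+\cup\tilde\calD_-$.
\item[(C5)] For $t>1$: $|D_nw_i|\lesssim\rho^{-1/2}\phi(\rho)$, and $D_nw_i\approx-r^{-1/2}\phi(r)$ in $\tilde\calD_+$.
\item[(C6)] For $t>1$, in $\tilde\calD_-$: $D_nw_i\approx-x_n\phi'(x_n^2)$ if $\phi=s^{-a}$, and otherwise
\[
D_nw_i\approx-x_n\phi'(x_n^2)+r^{-3/2}x_n^2e^{-x_n^2/(4r)}\phi(r).
\]
\item[(C7)] $p\approx-\phi'(r)$ for $t<1$, and $p\approx x_nr^{-1/2}\phi(r)\pm1$ for $t>1$.
\end{itemize}

\begin{coro}\label{recover}
Suppose also that $\phi$ and $\phi'$ have no zero in $(0,\frac14]$, as is the case in \cite{CK}. Let $\epsilon_0=1$, let $\epsilon_1$ be large, and let $\delta$ and $t_1$ be small.
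\begin{itemize}
\item[(i)] {\rm(C1)} holds, with the first alternative whenever $\phi(0+)=0$. {\rm(C7)} holds with $-p$ in place of $p$ for $t>1$.
\item[(ii)] In $\calD_+$, {\rm(C3)}, {\rm(C4)} and {\rm(C5)} hold as stated.
\item[(iii)] {\rm(C2)} holds for $\phi=s^{-a}$. More generally, it holds if $\phi(\Lambda s)\le\frac12\phi(s)$ for some $\Lambda>1$ and all small $s$.
\item[(iv)] In $\calD_-$, the upper bound in {\rm(C4)} holds if $\phi$ is bounded, and the upper bound in {\rm(C5)} holds if $m$ is bounded.
\item[(v)] In $\tilde\calD_-$, the two-sided bound in {\rm(C4)} holds wherever $x_n\phi(r)+m\le\delta x_n|\phi'(x_n^2)|$. For $\phi=s^{-a}$, {\rm(C6)} holds wherever $m\le\delta x_n|\phi'(x_n^2)|$. If $\phi$ is bounded, respectively if $a<\frac12$, the condition is met for all small $x_n$, uniformly in $t$.
\end{itemize}
\end{coro}

The sign of $p$ in \eqref{p-after} is the one shown in the table in \cite[Section 2]{CK}. The next result accounts for the restrictions in (ii)--(v).

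\begin{prop}\label{fail}
The following statements are true for every choice of $t_1$ and $\epsilon_1$.
\begin{itemize}
\item[(i)] {\rm(C2)} fails for $\phi=|\ln s|$, and {\rm(C6)} fails for $\phi=|\ln s|^{\pm1}$.
\item[(ii)] If $\phi$ is unbounded, {\rm(C3)} and both parts of {\rm(C4)} fail in $\tilde\calD_-$.
\item[(iii)] If $m$ is unbounded, {\rm(C6)} and the upper bound in {\rm(C5)} fail in $\tilde\calD_-$.
\item[(iv)] For each $a<\frac12$, {\rm(C6)} fails for some $\phi$ equal to $s^{-a}$ on $(0,\frac12]$.
\end{itemize}
\end{prop}

When $x_n$ is of order one, the term $x_n\phi'(x_n^2)$ is no larger than the error $O(m)$, and we do not claim that it determines the sign of $D_nw_i$. Part (iv) shows that in general it does not.

Section \ref{prelim} contains two lemmas on functions of one variable. Theorem \ref{main} is proved in Section \ref{proof}, and the comparison with \cite{CK} is carried out in Section \ref{compare}.

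\section{Preliminaries}\label{prelim}

For $y\ge0$ and $\tau>0$ let
\[
G(y,\tau)=\frac{e^{-y^2/(4\tau)}}{\sqrt{\pi\tau}},\qquad
K(y,\tau)=-G_y(y,\tau)=\frac{y\,e^{-y^2/(4\tau)}}{2\sqrt\pi\,\tau^{3/2}} .
\]
For $y>0$ their Laplace transforms in $\tau$ are $\lambda^{-1/2}e^{-y\sqrt\lambda}$ and $e^{-y\sqrt\lambda}$. The measure $K(y,\tau)\,d\tau$ has mass one and concentrates at $\tau=0$ as $y\to0$. We also have
\begin{equation}\label{Ky}
K_y=-G_\tau=\frac{e^{-y^2/(4\tau)}}{2\sqrt\pi\,\tau^{3/2}}\Big(1-\frac{y^2}{2\tau}\Big),\qquad |K_y|\lesssim\tau^{-3/2}e^{-y^2/(8\tau)},
\end{equation}
and, for $0\le y\le1$,
\begin{equation}\label{Kbounds}
(\tau+y^2)|K_y|+(\tau+y)K\lesssim\tau^{-1/2},\qquad\int_0^\infty K(z,\tau)\,dz=(\pi\tau)^{-1/2}.
\end{equation}

By \eqref{hyp}, $\phi$ is strictly monotone and positive on $(0,s_0]$. In particular
\begin{equation}\label{mono}
\phi(s)\lesssim1+\phi(r)\qquad\text{for }s\ge r.
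\end{equation}

\begin{lemm}\label{profile}
There is $M>0$ such that
\begin{equation}\label{doubling}
|f(s)|\lesssim\Big(\frac s\sigma+\frac\sigma s\Big)^M|f(\sigma)|\qquad\text{for }f\in\{\phi,\phi'\},\quad 0<s,\sigma\le s_0 .
\end{equation}
As $r\to0$,
\begin{equation}\label{chain}
1\lesssim m\lesssim1+\phi(r)=o\big(r^{1/2}|\phi'(r)|\big),\qquad r^{1/2}|\phi'(r)|\lesssim r^{-1/2}\phi(r).
\end{equation}
If $\phi$ is unbounded, then $m=o(\phi(r))$. Finally, for small $r=|t-1|$,
\begin{equation}\label{half}
\int_0^t\tau^{-1/2}h(t-\tau)\,d\tau\lesssim m .
\end{equation}
\end{lemm}

\begin{proof}
Condition \eqref{hyp} says that $sI'/I\approx1$ and $-sF'/F\approx1$. Hence, for $s\le\sigma\le s_0$, both $I(\sigma)/I(s)$ and $F(s)/F(\sigma)$ lie between $(\sigma/s)^c$ and $(\sigma/s)^C$, with $c,C>0$. This proves \eqref{doubling} and shows that $|F(r)|\to\infty$ as $r\to0$. From \eqref{doubling} we get $r|\phi'(r)|\approx|\phi(2r)-\phi(r)|\lesssim\phi(r)$.

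Clearly $m\ge\|\phi\|_{L^1}/\sqrt2$. For $r<\eta\le s_0$ we have
\[
\phi(r)\le\phi(\eta)+\eta^{1/2}|F(r)-F(\eta)|,\qquad
m\lesssim\eta^{1/2}\big(1+\phi(r)\big)+\eta^{-1/2}.
\]
The second bound follows from \eqref{hyp} and \eqref{mono} on splitting the integral at $r$ and $\eta$. Letting $r\to0$ and then $\eta\to0$ gives the rest of \eqref{chain} and the claim for unbounded $\phi$.

For $t>1$ the integral in \eqref{half} equals $m$. For $t<1$ it is at most a constant times $r^{1/2}\phi(r)+\int_{2r}^1s^{-1/2}\phi(s)\,ds$, by \eqref{doubling}. Both terms are $O(m)$, since $r^{1/2}\phi(r)\approx r^{-1/2}I(r)$.
\end{proof}

\begin{lemm}\label{integrals}
There is $\rho_0\in(0,s_0/2)$ such that, if $r>0$, $y\ge0$ and $\rho=\max(r,y^2)\le\rho_0$, then
\begin{align}
\int_0^1(r+s)^{-3/2}e^{-\kappa y^2/(r+s)}\phi(s)\,ds&\approx\rho^{-1/2}\phi(\rho),&&\kappa\in\{\tfrac18,\tfrac14\},\label{int1}\\
\int_0^\infty G(y,r'+s)\,\phi'(r+s)\,ds&\approx\rho^{1/2}\phi'(\rho),&&r'\in\{0,2r\}.\label{int2}
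\end{align}
In \eqref{int2} one may replace $\phi'$ by $|\phi'|$ on both sides.
\end{lemm}

\begin{proof}
The interval $(\rho/2,\rho)$ gives the lower bound in \eqref{int1}. The weight in \eqref{int1} is $O((\rho+s)^{-3/2})$. So, integrating by parts and using \eqref{hyp} and \eqref{chain}, we bound the integral by a constant times
\[
\rho^{-3/2}I(\rho)+\int_\rho^1s^{-3/2}\phi(s)\,ds=\rho^{-3/2}I(\rho)+2\rho^{-1/2}\phi(\rho)+2F(\rho)\lesssim\rho^{-1/2}\phi(\rho).
\]

In \eqref{int2}, the range $s>s_0/2$ contributes $O(1)$. This is negligible for small $\rho_0$, because $|F(\rho)|\to\infty$. On the remaining range the integrand has one sign. For $\rho<s<s_0/2$ it is $\approx s^{-1/2}\phi'(s)$, so this part is $\approx F(\rho)-F(s_0/2)\approx\rho^{1/2}\phi'(\rho)$. For $s<\rho$, \eqref{doubling} gives
\[
G(y,r'+s)|\phi'(r+s)|\lesssim s^{-1/2}e^{-\frac{y^2}{8(r+s)}}\Big(1+\frac{y^2}{r+s}\Big)^M|\phi'(\rho)|\lesssim s^{-1/2}|\phi'(\rho)|,
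\]
so this part is $O(\rho^{1/2}|\phi'(\rho)|)$. The same argument applies to $|\phi'|$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Reduction to a shear flow}
From now on $y=x_n$. Define the harmonic functions
\[
\Phi(x)=-2\int_{\Rn}N(x'-z',y)\psi(z')\,dz',\qquad b=-D_i\Phi,\qquad P=-D_n\Phi .
\]
For $x\in\overline\Omega$ and $z'\in\operatorname{supp}\psi$, every coordinate of $x'-z'$ lies in $[\frac12,\frac52]$. Since $\nabla N(x)$ is a positive multiple of $x/|x|^n$, differentiation under the integral gives
\begin{equation}\label{signs}
\Phi\approx1,\qquad b\approx1,\qquad D_nb\approx-y,\qquad P+|\Delta'P|\lesssim y\qquad\text{in }\overline\Omega .
\end{equation}
With $k=|\xi|$, the Fourier transforms of $b$ and $P$ in $x'$ are $-\mathrm i\xi_ik^{-1}e^{-ky}\hat\psi$ and $e^{-ky}\hat\psi$. As $\hat\psi$ decays rapidly, the functions
\[
B(x,\tau)=e^{\tau\Delta'}b(x),\qquad\calP(x,\tau)=e^{\tau\Delta'}P(x)
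\]
are bounded on $\overline{\hR}\times[0,\infty)$, together with each of their derivatives in $(x,\tau)$.

Let a tilde denote the Fourier transform in $x'$ and the Laplace transform in $t$, and let $\omega=\sqrt{\lambda+k^2}$. Substitution shows that \eqref{stokes} is solved by
\begin{gather*}
\tilde w_i=-\frac{\mathrm i\xi_i}{k}\,\frac{\omega(e^{-ky}-e^{-\omega y})}{\omega-k}\,\tilde g
=-\frac{\mathrm i\xi_i}{k}\Big(e^{-ky}-\partial_y\int_0^ye^{-\omega z}e^{-k(y-z)}dz\Big)\tilde g,\\
\tilde w_n=\frac{\omega e^{-ky}-ke^{-\omega y}}{\omega-k}\,\tilde g,\qquad
\tilde p=\Big(\frac\lambda k+k+\frac{\lambda+k^2}{\omega}\Big)e^{-ky}\,\tilde g .
\end{gather*}
(If $n=2$, the last formula is read as a formula for $\nabla p$.) Now $e^{-\omega z}$ and $1/\omega$ are the Laplace transforms of $K(z,\tau)e^{-k^2\tau}$ and $(\pi\tau)^{-1/2}e^{-k^2\tau}$. Therefore
\begin{align}
w_i&=h(t)b(x)-\int_0^t\calK(x,\tau)h(t-\tau)\,d\tau,\label{w-formula}\\
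p&=h'(t)\Phi-h(t)D_nP+(\partial_t-\Delta')\int_0^t\frac{\calP(x,\tau)}{\sqrt{\pi\tau}}\,h(t-\tau)\,d\tau,\label{p-formula}
\end{align}
where
\begin{equation}\label{kernel}
\begin{split}
\calK(x,\tau)&=\partial_y\int_0^yK(z,\tau)B(x',y-z,\tau)\,dz\\
&=K(y,\tau)B(x',0,\tau)+\int_0^yK(z,\tau)D_nB(x',y-z,\tau)\,dz .
\end{split}
\end{equation}
The pressure is a distribution in $t$, and a function for $t\neq1$. Formula \eqref{w-formula} is exactly \eqref{poisson}, because $D_n\Gamma$ is $-\frac12K$ times the heat kernel of $\Rn$.

We compare $w_i$ with
\[
U(y,t)=h(t)-\int_0^tK(y,\tau)h(t-\tau)\,d\tau .
\]
This is the shear flow that solves $U_t-U_{yy}=h'$ with zero initial and boundary values.

\begin{lemm}\label{reduction}
For $x\in\Omega$ and small $r>0$,
\begin{equation}\label{key}
w_i=b\,U+O(ym),\qquad D_nw_i=b\,U_y+h(t)D_nb+O(m).
\end{equation}
\end{lemm}

\begin{proof}
Let $E=\calK-bK$, so that $w_i=bU-\int_0^tE(x,\tau)h(t-\tau)\,d\tau$. By \eqref{kernel},
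\begin{equation}\label{DE}
\begin{split}
D_nE&=K_y\,\big[B(x',0,\tau)-b(x)\big]+K\,\big[D_nB(x',0,\tau)-D_nb(x)\big]\\
&\quad+\int_0^yK(z,\tau)D_n^2B(x',y-z,\tau)\,dz .
\end{split}
\end{equation}
Since $B(\cdot,0)=b$ and $D_nb(x',0)=0$, Taylor's formula shows that the two brackets are $O(\tau+y^2)$ and $O(\tau+y)$. Hence $|D_nE|\lesssim\tau^{-1/2}$ by \eqref{Kbounds}. As $E=0$ at $y=0$, also $|E|\lesssim y\tau^{-1/2}$. Moreover,
\[
|D_n\calK-bK_y|\le|D_nE|+K|D_nb|\lesssim\tau^{-1/2}.
\]
Both claims now follow from \eqref{w-formula} and \eqref{half}.
\end{proof}

Take $t_1\le\rho_0$, and suppose first that $y^2>\rho_0$. Then $K$ and $K_y$ are bounded, so $U=h(t)+O(1)$ and $U_y=O(1)$. The quantities $\phi(\rho)$, $\phi(2\rho)$, $\phi'(\rho)$ and $G(y,r)\phi(r)$ are also bounded, while $ym\gtrsim1$. Thus all the estimates of $w_i$ and $D_nw_i$ follow at once from \eqref{key} and \eqref{signs}. In the next two subsections we may therefore assume $\rho\le\rho_0$. Each estimate of $U$ passes to $w_i$ through \eqref{key} and \eqref{signs}.

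\subsection{Estimate of $w$}
Let $t<1$, so that $h(t-\tau)=\phi(r+\tau)$. By \eqref{mono}, $|U|\lesssim1+\phi(r)$. Together with \eqref{chain} this gives \eqref{w-upper}. Using $K_y=-G_\tau$, an integration by parts and \eqref{int2}, we find
\begin{equation}\label{Uy}
U_y=-\int_0^\infty G(y,\tau)\phi'(r+\tau)\,d\tau\approx-\rho^{1/2}\phi'(\rho).
\end{equation}
We integrate this in $y$, starting from $U(0+,t)=0$. For $y^2\ge r$ we obtain, by \eqref{doubling},
\[
U\approx-r\phi'(r)-\int_r^{y^2}\phi'(s)\,ds\approx-\int_r^{2r}\phi'(s)\,ds-\int_{2r}^{2y^2}\phi'(s)\,ds=\phi(r)-\phi(2y^2).
\]
This proves \eqref{w-before}.

Let $t>1$. By \eqref{int1},
\begin{equation}\label{U-after}
U=-\int_0^1K(y,r+s)\phi(s)\,ds\approx-y\rho^{-1/2}\phi(\rho).
\end{equation}
This proves \eqref{w-after}. Since $y\le\rho^{1/2}$, \eqref{w-upper} follows from \eqref{mono} and \eqref{chain}.

\subsection{Estimate of $D_nw$}
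For $t<1$, \eqref{Uy} gives \eqref{Dw-before}.

Let $t>1$. Then $U_y=-\int_0^1K_y(y,r+s)\phi(s)\,ds$, so \eqref{Dw-upper} follows from \eqref{Ky} and \eqref{int1}. If $y^2\le r$, the factor $1-y^2/(2\tau)$ in \eqref{Ky} lies in $[\frac12,1]$ for $\tau\ge r$. Hence $U_y\approx-r^{-1/2}\phi(r)$ by \eqref{int1}. By \eqref{chain} this term absorbs the error $O(m)$ when $t_1$ is small, which proves \eqref{Dw-in}.

If $y^2\ge r$, we write $-K_y=G_\tau$ and integrate by parts on $r<s<1$. This gives
\begin{align*}
U_y&=-\int_0^\infty G(y,2r+s)\phi'(r+s)\,ds-G(y,r)\phi(r)\\
&\quad+\int_0^rG_\tau(y,r+s)\big(\phi(s)-\phi(r)\big)\,ds .
\end{align*}
The first term is $\approx-y\phi'(y^2)$ by \eqref{int2}. The last is $O(r^{-1/2}e^{-y^2/(16r)}\mu(r))$ by \eqref{Ky}. This proves \eqref{Dw-out}.

\subsection{Estimate of the pressure}
Here $x$ is any point of $\Omega$. Let $t<1$. In \eqref{p-formula} we let $\partial_t$ fall on $h$, using $h(0)=0$, and $\Delta'$ fall on $\calP$. By \eqref{half}, \eqref{chain} and \eqref{int2} with $y=0$,
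\[
|p+\phi'(r)\Phi|\lesssim\phi(r)+m+\int_0^\infty\tau^{-1/2}|\phi'(r+\tau)|\,d\tau\lesssim r^{1/2}|\phi'(r)| .
\]
Since $\Phi\approx1$, this proves \eqref{p-before} for small $t_1$.

Let $t>1$. Only the last term of \eqref{p-formula} remains, and now we let both derivatives fall on the kernel. As $(\partial_\tau-\Delta')\calP=0$,
\begin{equation}\label{p-exact}
p=-\frac1{2\sqrt\pi}\int_0^1(r+s)^{-3/2}\,\calP(x,r+s)\,\phi(s)\,ds .
\end{equation}
For $0<\tau\le2$ we claim that
\[
y+{\bf 1}_{\{\tau\ge s_0/2\}}\lesssim\calP(x,\tau)\lesssim y+\tau^2 .
\]
The upper bound follows from $\calP=P+\tau\Delta'P+O(\tau^2)$ and \eqref{signs}. For the lower bound, note that $P$ is the Poisson integral of $\psi$. So $P\ge0$ everywhere, and $P(z',y)\gtrsim y$ for $|z'|\le2$, which gives $\calP\gtrsim y$. In addition, $\calP$ is continuous and positive on the compact set $\overline\Omega\times[s_0/2,2]$. This proves the claim. Inserting it in \eqref{p-exact} and using the case $y=0$ of \eqref{int1}, we obtain \eqref{p-after}. The proof of Theorem \ref{main} is complete.\qed

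\section{Proofs of Corollary \ref{recover} and Proposition \ref{fail}}\label{compare}

\begin{proof}[Proof of Corollary \ref{recover}]
Part (i) follows from \eqref{w-upper}, \eqref{p-before} and \eqref{p-after}.

(ii) In $\calD_+$ we have $\rho=r$. By \eqref{chain}, the first terms in \eqref{Dw-before} and \eqref{w-after} absorb the others. This gives (C4), and also $w_i\approx-x_nr^{-1/2}\phi(r)$ for $t>1$, which contains (C3) in $\calD_0$. Estimate \eqref{Dw-in} gives (C5).

(iii) Such a $\phi$ is unbounded and decreasing near $0$. If $\epsilon_1^2\ge\Lambda$ and $r$ is small, then $\phi(2x_n^2)\le\frac12\phi(r)$ in $\tilde\calD_-$. Now use \eqref{w-before} and $m=o(\phi(r))$.

(iv) By \eqref{chain} and the extra hypothesis, $\rho^{1/2}|\phi'(\rho)|$ and $\rho^{-1/2}\phi(\rho)$ have positive lower bounds on $(0,\frac14]$. They therefore dominate the bounded terms in \eqref{Dw-before} and \eqref{Dw-upper}.

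(v) The first claim is immediate from \eqref{Dw-before}. For $\phi=s^{-a}$, the two exponential terms in \eqref{Dw-out} are at most a constant times
\[
(x_n^2/r)^{a+1/2}e^{-x_n^2/(16r)}\,x_n|\phi'(x_n^2)| .
\]
They are absorbed by the first term when $\epsilon_1$ is large, which gives the second claim. The last claim holds because $x_n|\phi'(x_n^2)|\to\infty$ as $x_n\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fail}]
In this proof $r\to0$, and constants may depend on $\epsilon_1$ or on a fixed point $x$. Note that a fixed $x\in\Omega$ satisfies $(x,t)\in\tilde\calD_-$ for all small $r$.

(i) Let $x_n=\epsilon_1\sqrt r$. For $\phi=|\ln s|$ and $t<1$, \eqref{w-before} gives $w_i=\Theta\ln(2\epsilon_1^2)+o(1)$. This is bounded, contrary to (C2). For $\phi=|\ln s|^{\pm1}$ we have $r|\phi'(r)|+\mu(r)=o(\phi(r))$. So for $t>1$, \eqref{Dw-out} gives $D_nw_i\approx-r^{-1/2}\phi(r)$, whereas (C6) would give $D_nw_i\approx r^{-1/2}\phi(r)$.

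(ii) Fix $x\in\Omega$ and recall that $m=o(\phi(r))$. For $t>1$, \eqref{w-after} gives $w_i=o(\phi(r))$, contrary to (C3). For $t<1$, \eqref{Dw-before} gives $D_nw_i\to-\infty$, whereas either part of (C4) would make it bounded.

(iii) By \eqref{signs}, $D_n^2b(x',0)<0$, so we can fix $x\in\Omega$ with $D_n^2b(x)<0$. As $\tau\to0$, $K(y,\tau)$ and $K_y(y,\tau)$ tend to zero, and the probability measure $\sqrt{\pi\tau}\,K(z,\tau)\,dz$ concentrates at $z=0$. Hence \eqref{DE} gives $\sqrt{\pi\tau}\,D_n\calK(x,\tau)\to D_n^2b(x)$. It follows that $-D_n\calK(x,\tau)\ge c\tau^{-1/2}-C$ for $0<\tau<2$. For $t>1$,
\begin{equation}\label{exact}
D_nw_i(x,t)=-\int_0^1D_n\calK(x,r+s)\phi(s)\,ds ,
\end{equation}
so $D_nw_i(x,t)\ge cm-C\|\phi\|_{L^1}\to\infty$. Either (C5) or (C6) would make it bounded.

(iv) The identity $k^{-1}=\int_0^\infty(\pi\sigma)^{-1/2}e^{-k^2\sigma}d\sigma$ gives
\[
B(x',0,\tau)=-\int_0^\infty(\pi\sigma)^{-1/2}D_ie^{(\tau+\sigma)\Delta'}\psi(x')\,d\sigma .
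\]
This is positive for $|x'|<\frac12$, because $x_i>z_i$ for $z'\in\operatorname{supp}\psi$. Hence
\[
D_n\calK(x',0,\tau)=K_y(0,\tau)B(x',0,\tau)>0 .
\]
By continuity we can fix $x\in\Omega$ with $D_n\calK(x,\tau)\ge c>0$ for $\frac12\le\tau\le2$.

Take a smooth model profile $\phi$ with $a<\frac12$. By \eqref{Dw-upper}, $D_nw_i(x,t)$ stays bounded as $t\downarrow1$. Now add to $\phi$ a large multiple of a nonzero, nonnegative function in $C_c^\infty(\frac12,1)$. The result is again a model profile. By \eqref{exact}, it has $D_nw_i(x,t)<0$ for all $t>1$ close to $1$, whereas (C6) would make this derivative positive.
\end{proof}

\begin{rem}
The qualitative conclusions that motivated \cite{CK} remain valid. By \eqref{kernel}, every tangential derivative of $\calK$ is $O(K+\tau^{-1/2})$. So all tangential derivatives of $w_i$ satisfy the bound \eqref{w-upper}. The same bound then holds for $w_n$ and $\nabla w_n$, by the divergence and boundary conditions. With \eqref{Dw-before}, \eqref{Dw-upper} and \eqref{chain} we obtain
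\[
|w|\lesssim1+\phi(r),\qquad|\nabla w|\lesssim1+\phi(r)+\rho^{-1/2}\phi(\rho)
\]
in $Q=\Omega\times(1-t_1,1+t_1)$. On the other hand, $w_i\approx-\phi(x_n^2)$ in $\calD_0$ for $t>1$. Thus, for $\phi=|\ln s|$ and for $\phi=s^{-a}$ with $a<\frac14$, the velocity is unbounded near the wall although $w,\nabla w\in L^2(Q)$. For $\phi=|\ln s|^{-1}$ it is bounded but not H\"older continuous up to the wall.
\end{rem}

\begin{thebibliography}{99}

\bibitem{CK23} T. Chang and K. Kang, \emph{Local regularity near boundary for the Stokes and Navier--Stokes equations}, SIAM J. Math. Anal. (2023); arXiv:2110.07162.

\bibitem{CK} T. Chang and K. Kang, \emph{Singular velocity of the Stokes and Navier--Stokes equations near boundary in the half space}, arXiv:2405.00369.

\bibitem{CK26} T. Chang and K. Kang, \emph{On the existence of boundary layer separation for incompressible fluid flow in the half-space}, arXiv:2605.08573.

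\bibitem{CKM} T. Chang, K. Kang and C. Min, \emph{Flow reversal for the Stokes system with localized boundary data in the half-space}, arXiv:2602.05858.

\bibitem{Kang} K. Kang, \emph{Unbounded normal derivative for the Stokes system near boundary}, Math. Ann. \textbf{331} (2005), 87--109.

\bibitem{KLLT} K. Kang, B. Lai, C.-C. Lai and T.-P. Tsai, \emph{Finite energy Navier--Stokes flows with unbounded gradients induced by localized flux in the half-space}, Trans. Amer. Math. Soc. \textbf{375} (2022); arXiv:2107.00810.

\bibitem{KM} K. Kang and C. Min, \emph{Separation points and pressure gradients for the nonstationary Stokes system with localized boundary data in the half-space}, arXiv:2611.00998.

\bibitem{SC} M. Sammartino and R. E. Caflisch, \emph{Zero viscosity limit for analytic solutions of the Navier--Stokes equation on a half-space. II}, Comm. Math. Phys. \textbf{192} (1998), 463--491.

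\bibitem{SS} G. Seregin and V. \v{S}ver\'ak, \emph{On a bounded shear flow in half-space}, Zap. Nauchn. Sem. POMI \textbf{385} (2010), 200--205.

\bibitem{Sol} V. A. Solonnikov, \emph{Estimates of solutions of the Stokes equations in S. L. Sobolev spaces with a mixed norm}, Zap. Nauchn. Sem. POMI \textbf{288} (2002), 204--231.

\end{thebibliography}

\end{document}
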